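\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Universal oscillations of heat kernels\\ on ultrametric spaces and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bendikov, Cygan and Woess computed the oscillations of the on-diagonal heat kernel $\p(t)$ for the $p$-adic fractional derivative $\mathfrak{D}^{\alpha}$ and for a family of isotropic random walks on the infinite symmetric group $S_\infty$. We prove that their theorem on $S_\infty$ holds, with the same constants, for every irreducible random walk with the same tails. Neither isotropy nor symmetry is needed. With no assumption on the tails, we show that $\liminf \p(2t)/\p(t)=0$ for every symmetric irreducible walk on $S_\infty$, and we determine all countable locally finite groups with this property. For hierarchical Laplacians with arbitrary eigenvalues and degrees we obtain a sharp lower bound on the oscillation: among those of mean degree at least $p$, none follows a regularly varying function of index $-1/\alpha$ more closely than $\mathfrak{D}^{\alpha}$ does.
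\end{abstract}

\section{Introduction}

This paper is concerned with the oscillation of return probabilities on ultrametric spaces and locally finite groups. Such oscillations have been computed in models with an explicit spectrum. We ask to what extent they are imposed by the underlying space or group.

Periodic terms in return probabilities on direct sums of finite groups were found by Cartwright \cite{Ca}. Lawler \cite{La} and Brofferio and Woess \cite{BW} studied recurrence for card shuffling models on the group $S_\infty$ of finitary permutations of $\mathbb{N}$. Estimates of return probabilities on locally finite groups are due to Bendikov, Bobikau and Pittet \cite{BBP} and to Bendikov and Saloff-Coste \cite{BS}. The general theory of isotropic Markov semigroups is developed in \cite{BGPW}; see also the survey \cite{Wo}.

Our point of departure is the work of Bendikov, Cygan and Woess \cite{BCW}. They showed that the heat kernel of a homogeneous hierarchical Laplacian never varies regularly, and they determined the size of its oscillation in two cases. It is bounded for the operator $\mathfrak{D}^\alpha$ on $\mathbb{Q}_p$ \cite[Thm.~3.2]{BCW}, and unbounded for analogous isotropic walks on $S_\infty$ \cite[Thm.~5.1]{BCW}. We strengthen both theorems.

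\bigskip
\noindent\textbf{Setting and notation}
\medskip

Let $X$ be a non-compact proper ultrametric space with a Radon measure $m$ of full support and infinite mass, whose atoms are the isolated points. Given weights $C(B)>0$ on the balls of positive measure, with $\lambda(B)=\sum_{D\supseteq B}C(D)<\infty$, the \emph{hierarchical Laplacian} is
$$
L_Cu(x)=\sum_{B\ni x}C(B)\Bigl(u(x)-\frac1{m(B)}\int_Bu\,dm\Bigr).
$$
Fix $x\in X$. The balls of positive measure containing $x$ form an increasing chain $(B_k)$, with $k\ge0$ if $x$ is isolated and $k\in\mathbb{Z}$ otherwise. Put $V(k)=m(B_k)$ and $\lambda_k=\lambda(B_k)$, so that $\lambda_k$ decreases strictly to $0$. By \cite{BGPW}, the heat kernel at $x$ is
\begin{equation}\label{eq:hk}
\p(t)=\p(t,x,x)=\sum_k e^{-t\lambda_k}\Bigl(\frac1{V(k-1)}-\frac1{V(k)}\Bigr),
\end{equation}
where $k\ge1$, resp.\ $k\in\mathbb{Z}$. We assume that it is finite for $t>0$. The Laplacian is \emph{homogeneous} if a transitive group of isometries preserves $m$ and $C$. The \emph{degrees} $n_k=V(k)/V(k-1)$ are then integers $\ge2$.

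A probability measure $\mu$ on a countable group $G$ is \emph{irreducible} if its support generates $G$ as a semigroup. We denote its convolution powers by $\mu^{(n)}$ and set
$$
\mu_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,\mu^{(n)},\qquad \p_\mu(t)=\mu_t(e).
$$
It is \emph{aperiodic} if $\gcd\{n:\mu^{(n)}(e)>0\}=1$. When $G$ is the union of a chain of finite subgroups $G_k$, the \emph{isotropic} measures are the mixtures of the uniform distributions on the $G_k$. They give rise to hierarchical Laplacians, whose balls are the cosets of the $G_k$.

We write $\sim$ when a quotient tends to $1$, and $\asymp$ when it eventually stays between positive constants. For $\alpha>0$ we always put
$$
\gamma=1/\alpha,\qquad f(s)=s^{\gamma}e^{-s},\qquad\text{so that}\quad \max f=f(\gamma)=(e\alpha)^{-\gamma}.
$$
Note that $\sum_jf(s_j)$ is bounded uniformly over all positive sequences with $s_{j+1}\le2^{-\alpha}s_j$. If $R$ varies regularly with index $\beta$, then $R(ts)/R(s)\to t^\beta$ locally uniformly in $t>0$ as $s\to\infty$ \cite[Thm.~1.5.2]{BGTe}.

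\medskip

The results are arranged as follows. In Section \ref{sec:ext} we consider an arbitrary hierarchical Laplacian of mean degree at least $p$, and any regularly varying $R\asymp\p$ of index $-1/\alpha$. Theorem \ref{thm:ext} gives
$$
\frac{\limsup \p/R}{\liminf \p/R}\ \ge\ \frac{\max\mathcal{A}_p}{\min\mathcal{A}_p}\,,
$$
where $t^{-1/\alpha}\mathcal{A}_p(\log_pt)$ is the heat kernel of $\mathfrak{D}^\alpha$ on $\mathbb{Q}_p$.

From Section \ref{sec:groups} on, isotropy is dropped. We show that no symmetric irreducible walk on $S_\infty$ has return probability comparable with a regularly varying function (Theorem \ref{thm:never}). Theorem \ref{thm:class} characterises algebraically the locally finite groups on which such a walk does exist.

Section \ref{sec:sym} contains the precise asymptotics. Let $\mu$ be any irreducible measure on $S_\infty$ whose tails $\sigma_k=\mu(S_\infty\setminus S_{k-1})$ satisfy $\sigma_{k+1}/\sigma_k=o(1/\log k)$. Then (Theorem \ref{thm:llt})
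$$
\p_\mu(t)\sim\sum_{k\ge2}\frac{k-1}{k!}\,e^{-t\sigma_k},
$$
and $o$ cannot be replaced by $O$. This extends \cite[Thm.~5.1]{BCW} to all irreducible walks with the tails considered there (Theorem \ref{thm:env}), including top-to-random and transposition shuffles.

\section{An extremal property of the operator $\mathfrak{D}^\alpha$}\label{sec:ext}

In this section homogeneity is not assumed. The \emph{mean degree} at $x$ is
$$
q=\limsup_{\ell\to\infty}\,\limsup_{k\to\infty}\,\bigl(V(k+\ell)/V(k)\bigr)^{1/\ell}.
$$
For real $r>1$ let
$$
U_r(t)=\sum_{j\in\mathbb{Z}}r^{-j}\exp(-t\,r^{-\alpha j}),\qquad
\Omega_\alpha(r)=\frac{\max_{t>0} t^\gamma U_r(t)}{\min_{t>0} t^\gamma U_r(t)}\,.
$$
The function $t^\gamma U_r(t)=\sum_jf(tr^{-\alpha j})$ is positive, jointly continuous, and invariant under $t\mapsto r^\alpha t$. Hence $\Omega_\alpha$ is continuous. As a function of $\log t$, it has period $h=\alpha\log r$ and Fourier coefficients $c_n=\Gamma(\gamma-2\pi in/h)/h$. Every continuous real periodic function satisfies $\max-\min\ge\pi|c_1|$ and $\min\le c_0$, so
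\begin{equation}\label{eq:Omega}
\Omega_\alpha(r)\ge1+\pi\,|\Gamma(\gamma+2\pi i/h)|\big/\Gamma(\gamma)>1 .
\end{equation}
For $\mathfrak{D}^\alpha$ on $\mathbb{Q}_p$ one has $V(k)=p^k$ and $\lambda_k=p^{-\alpha(k-1)}$. Thus $q=p$ and $\p=(1-1/p)U_p$, and $\Omega_\alpha(p)=\max\mathcal{A}_p/\min\mathcal{A}_p$.

\begin{theorem}\label{thm:ext}
Let $\p(t)$ be the heat kernel \eqref{eq:hk} of any hierarchical Laplacian. Let $R$ vary regularly with index $-1/\alpha$, and suppose that
$$
0<a=\liminf_{t\to\infty}\frac{\p(t)}{R(t)}\le A=\limsup_{t\to\infty}\frac{\p(t)}{R(t)}<\infty .
$$
Then $q<\infty$, and $A/a\ge\Omega_\alpha(r)$ for every $r\in(1,q]$. For $\mathfrak{D}^\alpha$ on $\mathbb{Q}_p$ and $R(t)=t^{-1/\alpha}$, equality holds with $r=q=p$.
\end{theorem}

\begin{proof}
The last assertion was checked above. For the inequality we count zeros, a classical method in approximation theory; compare with \cite{DP}, and see \cite{FS} for a related extremal problem for Gaussians.

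\step{Step 1. Long intervals with few eigenvalues.}
In \eqref{eq:hk}, the terms with exponent less than $\lambda_k$ have total weight $1/V(k)$. Hence, for $t=1/\lambda_k$ and $M>1$,
$$
\p(Mt)-e^{1-M}\p(t)\le\frac1{V(k)}\le\frac1{V(k-1)}\le e\,\p(t).
$$
Choose $M$ with $aM^{-\gamma}>Ae^{1-M}$. It follows that $V(k)/V(k-1)$ is bounded as $k\to\infty$, so that $q<\infty$, and that $c^{-1}\le V(k)R(1/\lambda_k)\le c$ for some $c$ and all large $k$.

By continuity of $\Omega_\alpha$ we may assume $r<q$. Fix $\eta>0$ with $r^{1+\eta}<q$. Given $\ell$, put $n=\lfloor(1+\eta)\ell\rfloor$ and $T=r^{\alpha n}$. There are arbitrarily large $\ell$ such that $V(k+\ell)/V(k)\ge2c^2r^n$ for infinitely many $k$. For large $k$ of this kind, $R(1/\lambda_{k+\ell})/R(1/\lambda_k)\le T^{-\gamma}/2$. Since $R(t/\lambda_k)/R(1/\lambda_k)\to t^{-\gamma}$ uniformly on $[1,T]$, this forces
\begin{equation}\label{eq:few}
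\lambda_{k+\ell}/\lambda_k<1/T .
\end{equation}

\step{Step 2. Truncation.}
Let $u_-$ and $u_+$ be the minimum and maximum of $t^\gamma U_r(t)$, and suppose that $A/a<u_+/u_-$. After multiplying $R$ by a constant, we have $u_-+3\delta<a\le A<u_+-3\delta$ for some $\delta>0$. Take $\ell$ as in Step 1, and then $k$ satisfying \eqref{eq:few} and so large that $F(t)=\p(t/\lambda_k)/R(1/\lambda_k)$ obeys
$$
u_-+3\delta\le t^\gamma F(t)\le u_+-3\delta\qquad\text{for } 1\le t\le T .
$$
Each $W\in\{F,U_r\}$ is a sum of terms $we^{-t\tau}$ with $w>0$. Let $W^0$ be the finite sum of the terms with $1/T<\tau\le1$. For $1\le t\le T$,
$$
0\le t^\gamma\bigl(W(t)-W^0(t)\bigr)\le t^\gamma\bigl(e^{1-t}W(1)+e\,W(T)\bigr)\le e\,u_+\bigl(f(t)+(t/T)^\gamma\bigr).
$$
There is an integer $b$, independent of $\ell$ and $k$, such that this is at most $\delta$ on $J=[r^{\alpha b},r^{\alpha(n-b)}]$.

\step{Step 3. Counting zeros.}
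The interval $J$ consists of $n-2b$ periods. It therefore contains $2(n-2b)$ points at which $t^\gamma U_r(t)$ equals $u_+$ and $u_-$ alternately. By Step 2, $U_r^0-F^0$ is positive at the former and negative at the latter. So it has at least $2(n-2b)-1$ zeros.

By \eqref{eq:few}, $F^0$ has at most $\ell$ terms. Hence at most $\ell$ coefficients of $U_r^0-F^0$ are negative, and the coefficients, ordered by exponent, change sign at most $2\ell$ times. By Descartes' rule \cite[Part V, Problem 77]{PS}, a non-zero real exponential sum has no more real zeros than its coefficients have sign changes. Thus $2(n-2b)-1\le2\ell$, which is false for large $\ell$.
\end{proof}

\begin{remark}\rm
In the homogeneous case $q\ge2$, so that always $A/a\ge\Omega_\alpha(2)>1$, and this constant is attained on $\mathbb{Q}_2$. The result of \cite[Prop.~2.4]{BCW} gives only $A/a>1$.

The hierarchical form of the Laplacian is essential here. On $\bigoplus_{k\ge1}\mathbb{Z}/2\mathbb{Z}$, let $\mu$ give mass $2^{-k}$ to the $k$-th generator, a walk of the type studied in \cite{Ca}. Then
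$$
\p_\mu(t)=\prod_{k\ge1}\frac{1+\exp(-2^{1-k}t)}2=\frac{1-e^{-2t}}{2t}\,,
$$
which varies regularly. We shall see next that nothing of this kind can happen on $S_\infty$.
\end{remark}

\section{Symmetric random walks on locally finite groups}\label{sec:groups}

Let $\mu$ be symmetric and irreducible on a countably infinite group $G$. Then $\p=\p_\mu$ is completely monotone, and $\mu_t(g)\le\p(t)$ for all $g$. We call $\p$ \emph{doubling} if for some $D$
\begin{equation}\label{eq:doub}
\p(t)\le D\,\p(2t)\qquad\text{for all }t>0 .
\end{equation}
This holds whenever $\p\asymp R$ with $R$ regularly varying.

Let $G$ act on $\ell^2(G)$ by left translation, let $\xi_t=\mu_{t/2}/\|\mu_{t/2}\|$, and put
$$
|g|_t=\|g\xi_t-\xi_t\|=\sqrt{2-2\mu_t(g)/\p(t)}\,,\qquad B_t(r)=\{g:|g|_t\le r\}.
$$
Then $|g^{-1}|_t=|g|_t$ and $|gh|_t\le|g|_t+|h|_t$. The sets $B_t(r)$ will replace the ultrametric balls. Sets of almost periods of this kind are a familiar tool in additive combinatorics, see e.g.\ \cite{Sa}.

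\begin{lemma}\label{lem:balls}
Assume \eqref{eq:doub} and put $D_1=2D^{8+\log_2D}$. For all $s,t,T>0$:
\begin{enumerate}
\item[(i)] $\sum_g\mu_s(g)|g|_t^2\le4Ds/t$. In particular, $|g|_t\to0$ as $t\to\infty$ for each $g$.
\item[(ii)] $|B_t(5/4)|\le5/\p(t)$ and $|B_t(1/4)|\ge1/\bigl(D_1\p(t)\bigr)$.
\item[(iii)] $|g|_T^2\le80DD_1\,t/T$ for all $g\in B_t(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum equals $2\bigl(\p(t)-\p(t+s)\bigr)/\p(t)$. By convexity, $\p(t)-\p(t+s)\le s|\p'(t)|\le2s\,\p(t/2)/t$. For the second claim, use $\mu_1(g)>0$.

(ii) On $B_t(5/4)$ we have $\mu_t\ge\frac7{32}\p(t)\ge\p(t)/5$, which gives the first bound. For $s=t/(128D)$, part (i) and Markov's inequality give $\mu_s\bigl(B_t(1/4)\bigr)\ge1/2$. Moreover $\mu_s(g)\le\p(s)\le D_1\p(t)/2$ by \eqref{eq:doub}.

(iii) For $w\in B_t(1/4)$, both $w$ and $gw$ lie in $B_t(5/4)$, and $|g|_T^2\le2|gw|_T^2+2|w|_T^2$. Summing over $w$,
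$$
\frac{|g|_T^2}{D_1\p(t)}\le4\sum_{x\in B_t(5/4)}|x|_T^2\le\frac{20}{\p(t)}\sum_x\mu_t(x)|x|_T^2\le\frac{80D\,t}{T\,\p(t)}\,.
$$
\end{proof}

The next proof uses quasirandomness in the sense of Gowers \cite{Go}.

\begin{theorem}\label{thm:never}
If \eqref{eq:doub} holds, then every non-trivial finite subgroup of $G$ has a non-trivial irreducible complex representation of dimension at most $20D_1$. Consequently, every symmetric irreducible $\mu$ on $S_\infty$ satisfies
$$
\liminf_{t\to\infty}\frac{\p_\mu(2t)}{\p_\mu(t)}=0\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{\mu^{(4n)}(e)}{\mu^{(2n)}(e)}=0 .
$$
\end{theorem}

\begin{proof}
Let $H$ be such a subgroup, and let $d$ be the least dimension of a non-trivial irreducible representation of $H$. The continuous function $t\mapsto\max_{h\in H}|h|_t$ equals $\sqrt2$ at $0$ and tends to $0$ at infinity. Fix $t$ where it equals $1$.

Take a maximal family $h_1,\dots,h_M\in H$ with $|h_i^{-1}h_j|_t>1/2$ for $i\ne j$. The sets $h_iB_t(1/4)$ are disjoint and lie in $B_t(5/4)$, so $M\le5D_1$. By maximality, $M$ translates of $Y=H\cap B_t(1/2)$ cover $H$.

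Let $v$ be the component of $\xi_t$ orthogonal to the $H$-invariant vectors. Since $\|hv-v\|=|h|_t$ for $h\in H$, we have $\|v\|\ge1/2$. For $h\in Y$ it follows that $\langle hv,v\rangle\ge\|v\|^2-1/8\ge\|v\|^2/2$. Write $v=\sum v_i$, with the $v_i$ in mutually orthogonal non-trivial irreducible $H$-modules. By Schur's orthogonality relations, $h\mapsto\langle hv_i,v_i\rangle$ has quadratic mean at most $\|v_i\|^2/\sqrt d$. The triangle inequality now gives
$$
\frac{\|v\|^4}{4M}\le\frac1{|H|}\sum_{h\in H}|\langle hv,v\rangle|^2\le\frac{\|v\|^4}{d}\,,
$$
so $d\le20D_1$. The alternating group on $k\ge6$ letters has $d=k-1$. Hence \eqref{eq:doub} fails on $S_\infty$, which is the first limit relation.

If the second one failed, the non-increasing sequence $u_n=\mu^{(2n)}(e)$ would be doubling, and so would decay at most polynomially. Now $\mu^{(2n+1)}(e)\le u_n$. A Poisson variable of mean $t$ is even with probability at least $1/2$, and lies outside $[t/2,2t]$ with exponentially small probability. We would get $\p_\mu(t)\asymp u_{\lfloor t\rfloor}$, and \eqref{eq:doub} would hold.
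\end{proof}

To find all locally finite groups that behave like $S_\infty$, we use the following theorem of Breuillard, Green and Tao \cite[Thm.~1.6 and Rem.~1.5]{BGT}.
\begin{quote}\it
For every $K$ there is $n\in\mathbb{N}$ with this property. If $A\ni e$ is a finite symmetric subset of a group and $|A^3|\le K|A|$, then there are subgroups $H\lhd\Gamma$ such that $H\subseteq A^8$, the quotient $\Gamma/H$ is nilpotent, and $n$ left cosets of $\Gamma$ cover $A$.
\end{quote}
It was applied to convolution powers at a single scale by Tao \cite{Ta}, and approximate groups were used for entropy doubling of finitely supported walks by Blachar \cite{Bl}. On a locally finite group, the structures at all scales have to be joined into one chain of subgroups.

\begin{theorem}\label{thm:class}
For a countably infinite group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some symmetric irreducible $\mu$ has $\p_\mu(t)\asymp t^{-1/\alpha}$ for some $\alpha>0$.
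\item[(b)] Some symmetric irreducible $\mu$ has doubling $\p_\mu$.
\item[(c)] $G$ is a union of finite symmetric sets $A_j\ni e$, $j\ge0$, such that $A_j^2\subseteq A_{j+1}$ and $|A_{j+1}|\le K|A_j|$ for a constant $K$.
\end{enumerate}
If $G$ is locally finite, they are also equivalent to:
\begin{enumerate}
\item[(d)] There are $M\in\mathbb{N}$ and finite subgroups $\{e\}=G_0<G_1<\cdots$ with union $G$ such that, for every $k$, the permutation group induced by $G_k$ on $G_k/G_{k-1}$ has a nilpotent subgroup of index at most $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is clear.

\smallskip\noindent
(b)$\Rightarrow$(c). Take $A_j=B_{\kappa^j}(1)$ with $\kappa=320DD_1$. By Lemma \ref{lem:balls}, these sets exhaust $G$, they satisfy $|A_j|\asymp1/\p(\kappa^j)$, and $A_j\subseteq B_{\kappa^{j+1}}(1/2)$.

\smallskip\noindent
(c)$\Rightarrow$(a). Pass to a subsequence, in which $A_j$ is followed by the first $A_i$ with $i\ge j+2$ and $|A_i|\ge2|A_j|$. After enlarging $K$, we then have $A_j^3\subseteq A_{j+1}$ and $2\le|A_{j+1}|/|A_j|\le K$. Choose $\alpha>0$ with $K^\alpha<2$, and let $\pi_j=c|A_j|^{-\alpha}$ have sum $1$. A step of our walk consists in choosing a \emph{level} $j$ with probability $\pi_j$, and then a uniform element of $A_j$.

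Given the levels of the steps made up to time $t$, the largest being $j$, the probability to be at $e$ is at most $1/|A_j|$; compare with \cite[Prop.~2.1]{BBP}. Hence
$$
\p_\mu(t)\le e^{-t}+\sum_j\frac{e^{-t\pi_{j+1}}}{|A_j|}\le e^{-t}+K(ct)^{-\gamma}\sum_jf(t\pi_{j+1})=O(t^{-\gamma}).
$$

For the lower bound we use the bisection argument from the Birkhoff--Kakutani theorem: if $g_i\in A_{j_i}$ and $\sum_i2^{j_i}\le2^j$, then $g_1\cdots g_n\in A_{j+1}$. This is clear for $j=0$. In general, single out the factor at which the partial sums first exceed half of the total. It lies in $A_j$, and by induction so do the products before and after it.

By Markov's inequality, the levels $j_i$ of the steps up to time $t$ violate $\sum_i2^{j_i}\le2^j$ with probability at most
$$
t\sum_{l}\pi_l\min\{2^{l-j},1\}\le t\pi_j\Bigl(\sum_{l\le j}(K^\alpha/2)^{j-l}+\sum_{l>j}2^{-\alpha(l-j)}\Bigr)\le c'\,t\pi_j .
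$$
Let $j$ be minimal with $c't\pi_j\le1/2$. Then $\mu_t(A_{j+1})\ge1/2$, so that $\p_\mu(t)\ge1/(2|A_{j+1}|)$, while $|A_{j+1}|=O(t^\gamma)$.

\smallskip\noindent
(c)$\Rightarrow$(d). We have $|A_j^3|\le K^2|A_j|$. Let $n$ correspond to $K^2$ in the theorem quoted above, and let $E_j$ be the finite group generated by $A_j$. Fix $j$, and apply that theorem to $A_{j+n}\supseteq A_j^n$ to get $H\lhd\Gamma$. As in the proof of Gromov's theorem in \cite{BGT}, the increasing sets $A_j^i\Gamma$, $0\le i\le n$, consist of at most $n$ cosets, so two consecutive ones coincide and equal $E_j\Gamma$. Thus $[E_j:E_j\cap\Gamma]\le n$.

Let $F_j$ be the normal core of $E_j\cap\Gamma$ in $E_j$, and let $N_j$ be the last term of the lower central series of $F_j$. Then $N_j\lhd E_j$, and $F_j/N_j$ is a nilpotent subgroup of index at most $n!$ in $E_j/N_j$. Since $\Gamma/H$ is nilpotent, $N_j\subseteq H\subseteq A_{j+n+3}$. Consider the inclusions
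$$
E_{j-1}\le N_jE_{j-1}\le E_j\,,\qquad j\ge1 .
$$
Each left coset of $E_{j-1}$ in $N_jE_{j-1}$ contains a set $xA_{j-1}\subseteq A_{j+n+4}$ with $x\in N_j$. So the first inclusion has index at most $K^{n+5}$. The permutation group belonging to the second one is a quotient of $E_j/N_j$. Putting $\{e\}$ in front of this chain and deleting repetitions, we obtain (d).

\smallskip\noindent
(d)$\Rightarrow$(c). If $G_{k-1}\le G'<G''\le G_k$, the group induced by $G''$ on $G''/G'$ is a subquotient of the one induced by $G_k$ on $G_k/G_{k-1}$. So we may refine the chain and assume that each $G_{k-1}$ is maximal in $G_k$. The induced group $\Pi$ is then primitive, and has a normal nilpotent subgroup $F$ of index at most $M!$. If $F$ is trivial, then $[G_k:G_{k-1}]\le M!$.

Otherwise the centre $Z$ of $F$ is a non-trivial normal subgroup of $\Pi$, hence transitive. Let $S$ be the image of $G_{k-1}$, a point stabiliser. Since $F\cap S$ commutes with $Z$, it fixes every point. So it is trivial, and $|S|\le M!$. As $\Pi=ZS$, an element of $Z\setminus\{e\}$ has $d\le M!$ conjugates $z_1,\dots,z_d$. They commute and generate a normal, hence transitive, subgroup. The sets
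$$
Y_i=\{z_1^{l_1}\cdots z_d^{l_d}:|l_1|,\dots,|l_d|\le2^i\}\cdot S,\qquad i\ge0,
$$
are symmetric and satisfy $Y_i^2=Y_{i+1}$, $|Y_0|\le3^d|S|$ and $|Y_{i+1}|\le2^d|Y_i|$. They reach $\Pi$ after finitely many steps. Inserting their preimages between $G_{k-1}$ and $G_k$, for every such $k$, gives (c).
\end{proof}

\begin{example}\rm
For isotropic walks, doubling requires bounded degrees \cite[Prop.~2.1]{BCW}. Condition (d) is strictly weaker. The group $\bigoplus_p\mathbb{Z}/p\mathbb{Z}$, taken over all primes, satisfies (d), although each of its exhausting chains has unbounded degrees.
\end{example}

\begin{example}\rm
The oscillation in Theorem \ref{thm:never} can grow arbitrarily slowly. For $1\le l\le n$, consider the group generated by $S_{2l}$ and the transpositions $(2i-1,2i)$, $l<i\le n$. Raising $n$ by one has index $2$, and raising $l<n$ by one has index $(l+1)(2l+1)$. By raising $l$ rarely, we get a chain $(G_k)$ exhausting $S_\infty$ for which $\max_{j\le k}n_j$ grows as slowly as we like.

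Take the isotropic walk with $\lambda_k=|G_k|^{-\alpha}$. By \eqref{eq:hk}, $\p(t)\ge\int_0^1\exp(-tv^\alpha)\,dv\asymp t^{-\gamma}$. Also $t^\gamma\p(t)=\sum_k(n_k-1)f(t\lambda_k)$, and the terms with $k>\lceil\gamma\log_2t\rceil$ contribute at most $1$. Thus, for any given $\omega(t)\to\infty$, we can arrange that $c\le t^\gamma\p(t)\le\omega(t)$ for large $t$, with $c>0$.
\end{example}

\section{Non-isotropic random walks on the infinite symmetric group}\label{sec:sym}

Let $\mu$ be an irreducible probability measure on $S_\infty=\bigcup_kS_k$, not necessarily symmetric. For $k\ge2$ put
$$
\sigma_k=\mu(S_\infty\setminus S_{k-1})>0,\qquad a_k=\mu(S_k\setminus S_{k-1})=\sigma_k-\sigma_{k+1},
$$
and for $k\ge3$ put $\varepsilon_k=\sigma_{k+1}/\sigma_k+\sigma_k/\sigma_{k-1}+1/k$. Formula \eqref{eq:hk} is no longer available, and we begin by locating the spectrum. Let $S_N$ act on the complex space $\ell^2(S_N)$ by left translation, and for $k\le N$ set
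$$
L_k=\sum_{g\in S_k}\mu(g)(I-g),\qquad P_k=\frac1{k!}\sum_{g\in S_k}g .
$$
Thus $P_k$ is an orthogonal projection of rank $N!/k!$. The operator $I-L_N$ is convolution by $\mu|_{S_N}+\sigma_{N+1}\delta_e$, which tends to $\mu$ in total variation. Taking traces, we get
\begin{equation}\label{eq:trace}
\p_\mu(t)=\lim_{N\to\infty}\frac1{N!}\sum_ze^{-tz},\qquad
\mu^{(n)}(e)=\lim_{N\to\infty}\frac1{N!}\sum_z(1-z)^n,
\end{equation}
where $z$ runs through the eigenvalues of $L_N$ with algebraic multiplicity.

\begin{proposition}\label{pro:spec}
Suppose that $\sigma_{k+1}/\sigma_k\to0$. There is $C>0$, and for every sufficiently large $k_0$ there is $c>0$, such that for all large $N$ the eigenvalues of $L_N$ consist of
\begin{enumerate}
\item[(i)] the simple eigenvalue $0$;
\item[(ii)] for each $k_0<k\le N$, a cluster of $N!\,(k-1)/k!$ eigenvalues satisfying $|z-\sigma_k|\le C\varepsilon_k\sigma_k$;
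\item[(iii)] eigenvalues with $\operatorname{Re}z\ge c$. If $\mu$ is aperiodic, these also satisfy $|1-z|\le e^{-c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $a_k\sim\sigma_k$. The set $S_k\setminus S_{k-1}$ is a single double coset of $S_{k-1}$. So for each $g$ in it, $P_{k-1}\,g\,P_{k-1}=(kP_k-P_{k-1})/(k-1)$, that is,
\begin{equation}\label{eq:coset}
P_{k-1}(I-g)P_{k-1}=\tfrac{k}{k-1}\,(P_{k-1}-P_k).
\end{equation}
This identity takes the place of isotropy.

\step{Step 1. The spectral gap.}
Let $\theta_k$ be the largest constant such that, for all $v$,
$$
\operatorname{Re}\langle L_kv,v\rangle=\frac12\sum_{g\in S_k}\mu(g)\|v-gv\|^2\ge\theta_k\|v-P_kv\|^2 .
$$
It does not depend on $N\ge k$, because $\ell^2(S_N)$ is a multiple of the regular representation of $S_k$. We claim that $\theta_k\ge\sigma_k/3$ for large $k$.

Choose $k_1$ such that $a_j>0$ for $j>k_1$. For large $k$, the group generated by $S_k\cap\operatorname{supp}\mu$ contains $S_{k_1}$, and it meets $S_j\setminus S_{j-1}$ for $k_1<j\le k$. It therefore equals $S_k$, and so $\theta_k>0$.

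Now let $P_kv=0$ and write $v=u+w$ with $u=P_{k-1}v$. For $g\in S_k\setminus S_{k-1}$, \eqref{eq:coset} gives
$$
2\|u\|^2\le\|u-gu\|^2\le2\|v-gv\|^2+8\|w\|^2 .
$$
Hence $\|v\|^2\le\|v-gv\|^2+5\|w\|^2$. Averaging over $g$ with weights $\mu(g)/a_k$,
$$
\|v\|^2\le\frac2{a_k}\operatorname{Re}\langle(L_k-L_{k-1})v,v\rangle+\frac5{\theta_{k-1}}\operatorname{Re}\langle L_{k-1}v,v\rangle .
$$
Thus $\theta_k\ge\min\{a_k/2,\,\theta_{k-1}/5\}$. Eventually $a_k\le a_{k-1}/10$, and then $\theta_k/a_k\ge\min\{1/2,\,2\theta_{k-1}/a_{k-1}\}$. So $\theta_k\ge a_k/2$ for all large $k$, and the claim follows.

\step{Step 2. Localisation at one scale.}
We use the Schur complement argument of perturbation theory. Fix a large $k\le N$, and write $P=P_{k-1}$, $Q=I-P$, $\theta=\sigma_{k-1}/3$ and $b_k=a_kk/(k-1)$. Decompose
$$
L_N=T+E,\qquad T=L_{k-1}+b_k(P-P_k).
$$
Then $L_{k-1}P=PL_{k-1}=0$ and $\|E\|\le4\sigma_k$. By \eqref{eq:coset}, $PEP=P(L_N-L_k)P$, so $\|PEP\|\le2\sigma_{k+1}$.

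Suppose that $(T+sE)v=zv$ with $v\ne0$, $0\le s\le1$ and $\operatorname{Re}z\le\theta/4$. Taking the inner product with $Qv$ and using Step 1, we find
$$
\tfrac34\,\theta\,\|Qv\|\le4\sigma_k\bigl(\|Pv\|+\|Qv\|\bigr).
$$
For large $k$ we have $4\sigma_k\le\theta/4$. Therefore $\|Qv\|\le8\sigma_k\|Pv\|/\theta$, and $Pv\ne0$. Applying $P$ to the eigenvalue equation gives
$$
\bigl(b_k(P-P_k)-z\bigr)Pv=-s\,(PEPv+PEQv).
$$
Since $P-P_k$ is an orthogonal projection, we conclude that
$$
\min\{|z|,|z-b_k|\}\le r_k:=2\sigma_{k+1}+32\sigma_k^2/\theta\le96\,\varepsilon_k\sigma_k .
$$

\step{Step 3. Multiplicities.}
For every $s\in[0,1]$, the spectrum of $T+sE$ thus lies in the union of the closed discs of radius $r_k$ about $0$ and $b_k$ and the half-plane $\operatorname{Re}z\ge\theta/4$. For large $k$ these three sets are disjoint, so the number of eigenvalues in each of them does not depend on $s$. The operator $T$ equals $0$ on the range of $P_k$ and $b_k$ on the range of $P-P_k$. Its eigenvalues on the range of $Q$ have real part at least $\theta$. Hence $L_N$ has exactly $N!\,(k-1)/k!$ eigenvalues in the disc about $b_k$, and $N!-N!/(k-1)!$ in the half-plane.

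None of the conditions on the size of $k$ involved $N$. If $k_0$ is large, the point $0$, the discs about $b_k$ for $k>k_0$, and the half-plane belonging to $k=k_0+1$ are pairwise disjoint. The point $0$ is an eigenvalue, and
$$
1+\sum_{k_0<k\le N}\Bigl(\frac{N!}{(k-1)!}-\frac{N!}{k!}\Bigr)+N!-\frac{N!}{k_0!}=N!\,.
$$
So all eigenvalues are accounted for. Since $|b_k-\sigma_k|=O(\varepsilon_k\sigma_k)$, we have proved (i), (ii) and the first part of (iii).

\step{Step 4. The aperiodic case.}
There are $j\ge1$ and $\delta>0$ with $\mu^{(j)}(e)>\delta$ and $\mu^{(j+1)}(e)>\delta$. For large $N$ we get $\|(I-L_N)^i-\delta I\|\le1-\delta$ for $i=j,j+1$. So for $z$ as in (iii), the point $w=1-z$ lies in the compact set given by
$$
|w^j-\delta|\le1-\delta,\qquad|w^{j+1}-\delta|\le1-\delta,\qquad\operatorname{Re}w\le1-c .
$$
This set is independent of $N$. It lies in the open unit disc, because $|w|\ge1$ would force $w^j=w^{j+1}=1$, that is, $w=1$. Decreasing $c$ completes the proof.
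\end{proof}

\begin{theorem}\label{thm:llt}
Let $\mu$ be irreducible on $S_\infty$, with $\sigma_{k+1}/\sigma_k=o(1/\log k)$. Define $k=k(t)$ by $\sigma_{k+1}<1/t\le\sigma_k$. Then, as $t\to\infty$,
\begin{equation}\label{eq:llt}
\p_\mu(t)\sim\sum_{j\ge2}\frac{j-1}{j!}\,e^{-t\sigma_j}\sim\frac{k\,e^{-t\sigma_k}+e^{-t\sigma_{k+1}}}{k!}\,.
\end{equation}
If $\mu$ is aperiodic, then also $\mu^{(n)}(e)\sim\p_\mu(n)$.
\end{theorem}

\begin{proof}
We have $\varepsilon_j\log j\to0$. Take $k_0$ so large that $C\varepsilon_j\le1/2$ and $\sigma_{j+1}\le\sigma_j/2$ for $j>k_0$. In the $j$-th cluster, $\operatorname{Re}z\ge\sigma_j/2$. We split $(k!/N!)\sum_ze^{-tz}$ into five parts. All estimates are uniform in large $N>k$.

\emph{The eigenvalue $0$ and the clusters $j\ge k+2$.} These are $N!/(k+1)!$ eigenvalues, so their contribution has modulus at most $1/(k+1)$.

\emph{The cluster $k+1$.} Here $t|z-\sigma_{k+1}|\le C\varepsilon_{k+1}$, and the contribution is $e^{-t\sigma_{k+1}}+o(1)$.

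\emph{The cluster $k$.} If $t\sigma_k\le4\log k$, then $t|z-\sigma_k|\le4C\varepsilon_k\log k\to0$. Otherwise both $|e^{-tz}|$ and $e^{-t\sigma_k}$ are at most $k^{-2}$. In either case the contribution is $ke^{-t\sigma_k}(1+o(1))+o(1)$.

\emph{The clusters $j=k-i$ with $i\ge1$.} For large $t$ we have $t\sigma_j\ge2^{i-1}\sigma_{k-1}/\sigma_k\ge6i\log k$. Also $k!\,(j-1)/j!\le k^{i+1}$. The contribution has modulus at most $\sum_{i\ge1}k^{1-2i}\to0$.

\emph{The remaining eigenvalues.} Their contribution is bounded by $k!\,e^{-ct}$. This tends to $0$, since $t\ge1/\sigma_k\ge2^{k-k_0-1}$.

\smallskip
Because $e^{-t\sigma_{k+1}}\ge1/e$, the terms $o(1)$ are negligible. By \eqref{eq:trace}, $\p_\mu(t)$ is equivalent to the right hand side of \eqref{eq:llt}. The same estimates with $z=\sigma_j$ apply to the series.

In discrete time, write $(1-z)^n=e^{-n\tilde z}$ for $z$ in the $j$-th cluster, where $\tilde z=-\log(1-z)=z+O(\sigma_j^2)$. As $\sigma_j\le\varepsilon_j$, the numbers $\tilde z$ satisfy Proposition \ref{pro:spec}(ii) with a larger $C$. The remaining eigenvalues are controlled by (iii), so the same proof applies.
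\end{proof}

We now turn to the tails considered in \cite{BCW}. Let $\Lambda(v)=v^{-\alpha}\phi(\log v)$, with $\alpha>0$ and $\phi$ regularly varying at infinity. Put $\rho=\log t/(\alpha\log\log t)$ and $\phi_t=\phi(\rho\log\rho)$. The two envelopes of \cite[Thm.~5.1]{BCW} are
$$
\psi(t)=\Bigl(\frac{\log\rho}{t\,\phi_t}\Bigr)^{1/\alpha}\qquad\text{and}\qquad
\Psi(t)=\frac{\rho}{(e\,\alpha\,t\,\phi_t)^{1/\alpha}}\,.
$$
That theorem concerns the isotropic walk with eigenvalues $\Lambda(k!)$, whose step distribution satisfies $\sigma_k\sim\Lambda(k!)$. This property alone suffices.

\begin{theorem}\label{thm:env}
Let $\mu$ be any irreducible probability measure on $S_\infty$ such that $\mu(S_\infty\setminus S_{k-1})\sim\Lambda(k!)$. Then
$$
\limsup_{t\to\infty}\frac{\p_\mu(t)}{\Psi(t)}=1\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{\p_\mu(t)}{\psi(t)}=1 .
$$
If $\mu$ is aperiodic, the same holds for $\mu^{(n)}(e)$ as $t=n\to\infty$ in $\mathbb{N}$.
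\end{theorem}

\begin{proof}
We have $\sigma_k/\sigma_{k+1}\sim k^\alpha$, so Theorem \ref{thm:llt} applies. What remains is an optimisation of two terms, parallel to the last step in \cite{BCW}. For $k=k(t)$ we have $\log t\sim\alpha k\log k$. Hence $k\sim\rho$, $\phi(\log k!)\sim\phi_t$ and $1/k!\sim(\sigma_k/\phi_t)^\gamma$. Put $x=t\sigma_k\ge1$ and $y=t\sigma_{k+1}<1$, so that $x^\gamma\sim ky^\gamma$. By \eqref{eq:llt},
$$
(t\phi_t)^\gamma\,\p_\mu(t)\sim h(t):=x^\gamma\bigl(ke^{-x}+e^{-y}\bigr)\sim k\bigl(f(x)+f(y)\bigr).
$$

\step{A. Upper envelope.}
Since $x/y\to\infty$, we have $\min\{f(x),f(y)\}\to0$. Therefore $\limsup h/k\le\max f=(e\alpha)^{-\gamma}$. At the integers $t=\lceil\gamma/\sigma_j\rceil$ with $j$ large, one of $x$ and $y$ equals $t\sigma_j$, which tends to $\gamma$. So the bound is attained.

\step{B. Lower envelope.}
Fix $0<\eta<1$. If $x\le(1-\eta)\log k$, then $h\ge k^\eta$. If $x\ge(\log k)^2$, then $h\ge(\log k)^{2\gamma}/e$. In the range between these, $y\to0$ and $h\ge(1-o(1))\bigl((1-\eta)\log k\bigr)^\gamma$. Thus $\liminf h/(\log k)^\gamma\ge1$. At the integers $t=\lceil(\log j+\log\log j)/\sigma_j\rceil$ with $j$ large, we have $k=j$, $y\to0$ and $ke^{-x}\to0$. Hence $h\sim(\log k)^\gamma$ along this sequence.
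\end{proof}

\begin{example}\rm
Choose $k$ with probability $\pi_k\sim\Lambda(k!)$, all $\pi_k$ being positive, and shuffle the top $k$ cards of an infinite deck once. Models of this form go back to \cite{La} and \cite{BW}. If the shuffle moves the top card to a uniform position among the first $k$, then $\sigma_k\sim\pi_k/k$. If it is a uniform transposition in $S_k$, then $\sigma_k\sim2\pi_k/k$. If it is the transposition $(k-1,k)$, or the cycle $(1,2,\dots,k)$, then $\sigma_k\sim\pi_k$. Since $k\sim u/\log u$ for $u=\log k!$, a factor $1/k$ can be absorbed into $\phi$. So Theorem \ref{thm:env} gives the exact envelopes of $\p_\mu$ in all four cases, for every $\alpha>0$.
\end{example}

\begin{remark}\rm
The first equivalence in \eqref{eq:llt} can fail if $o(1/\log k)$ is replaced by $O(1/\log k)$. Let $\sigma_{k+1}/\sigma_k\sim2/\log k$, and let $\mu$ give mass $a_k>0$ to $(k-1,k)$. At $t=(\log k)/\sigma_k$, only the terms $j=k$ and $j=k+1$ of the series matter, and it is $\sim(1+e^{-2})/k!$. Let $H$ be the group of order $2(k-1)!$ generated by $S_{k-1}$ and $(k,k+1)$. All steps up to time $t$ lie in $H$ with probability $e^{-t(\sigma_k-a_{k+1})}\sim e^2/k$. As $\mu$ is symmetric,
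$$
\p_\mu(t)\ge\mu_t(H)/|H|\ge\bigl(e^2/2+o(1)\bigr)/k!\,.
$$
\end{remark}

Lawler \cite{La} showed that divergence of the series below implies recurrence. The converse was studied for particular shuffles in \cite{La} and \cite{BW}, and proved for isotropic measures in \cite{BBP}. Proposition \ref{pro:spec} yields it for all rapidly decaying tails.

\begin{corollary}
An irreducible random walk on $S_\infty$ with $\sigma_{k+1}/\sigma_k\to0$ is recurrent if and only if
$$
\sum_k\frac1{k!\;\mu(S_\infty\setminus S_k)}=\infty .
$$
\end{corollary}

\begin{proof}
For $s>0$, \eqref{eq:trace} and dominated convergence give
$$
\int_0^\infty e^{-st}\,\p_\mu(t)\,dt=\lim_{N\to\infty}\frac1{N!}\sum_z\operatorname{Re}\frac1{s+z}\,.
$$
The eigenvalue $0$ does not contribute to the limit, and those of Proposition \ref{pro:spec}(iii) contribute between $0$ and $1/c$. If $k_0$ is large, then $1/2\le\operatorname{Re}\frac{s+\sigma_k}{s+z}\le2$ in the $k$-th cluster, for all $s>0$. Letting $s\to0$, we see that $\sum_n\mu^{(n)}(e)=\int_0^\infty\p_\mu(t)\,dt$ is finite precisely when $\sum_k(k-1)/(k!\,\sigma_k)$ is. Up to a shift of index and bounded factors, this is the stated series.
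\end{proof}

\end{document}
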